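# Local Search for Vertex Cover: Branching on Whole Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a vertex cover of a vertex-weighted graph with $n$ vertices and $h$-index $h\ge 2$. Komusiewicz and Morawietz showed how to decide in $O(k!\,(h-1)^k\, n)$ time whether swapping at most $k$ vertices can lower the weight of $S$ by a prescribed amount. We give a short proof of this theorem, with the stronger bound $O((4h)^k\, n)$. It uses one branching rule, which fixes a whole connected component of the swap at a time. The same rule yields their bounds for the maximum degree and for the maximum modular degree, the latter now with weights.

## 1 Introduction

A local search for Vertex Cover repeatedly looks for a better cover that differs from the current one in at most $k$ vertices. One such step is W[1]-hard with respect to $k$, but it is fixed-parameter tractable on graphs of bounded degree [4]. Katzmann and Komusiewicz [5] gave an algorithm in which the maximum degree $\Delta$ occurs only in the base of the running time. Komusiewicz and Morawietz [6] obtained running times of this shape for several other parameters, most notably the $h$-index, which can be far smaller than $\Delta$.

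**Our Setting.** As in [6], vertices have weights and we ask for an improvement of at least $d$. The difficulty is that such a swap may have many components that lie far apart. One can afford to try all $n$ locations for one component, but not for each of them.

**Our Results.** Our main goal is the $h$-index theorem of [6], which we prove in the following form.

**Theorem 1.1.** *Let $h\ge 2$ be an upper bound on the $h$-index of $G$. A valid $k$-swap of maximum improvement can be computed deterministically in $O((4h)^k\, n)$ time. In particular, Gap LS Weighted Vertex Cover can be solved in $O(k!\,(h-1)^k\, n)$ time.*

The second statement follows from the first because $4h\le 8(h-1)$ and $8^k=O(k!)$. The complete proof consists of Sections 3, 4.1 and 4.2 and uses no outside result.

The proof rests on an exchange argument: the smallest component of an optimal swap can be replaced by the best connected swap of its size, unless some component is in the way. Bonnet, Escoffier, Paschos and Tourniaire [1] introduced this kind of exchange for graph partitioning, and [6] applies it to swaps. Both papers then branch on single vertices, which costs a factor polynomial in $k$ at each level of the search tree. Keeping the product of these factors below $k!$ requires, in [6], separate treatment of one-vertex swaps, a special algorithm for $k\le2$, a treewidth algorithm for small degrees, and a delicate recurrence.

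We branch on a whole component instead. A component that is in the way is at least as large as the one being replaced. So a component of size $s$ has to be sought at only $O(s^2\Delta)$ locations, and fixing it lowers the budget by $s$. The running time is then governed by a convergent series, and the special cases disappear.

Our enumeration of connected swaps is a version of those in [5, 6], and guessing the high-degree vertices first is taken from [6]. For graph partitioning, Shachnai and Zehavi [8] reached the running time $4^{k+o(k)}\Delta^k n^{O(1)}$ by a different route, using representative families.

Table 1 also lists the other main algorithmic results of [6]. The first four rows all come from our branching rule. The last two are the dynamic programs of [6], for which we include short proofs for completeness.

| Parameter | Bound in [6] | Bound proved here |
|---|---|---|
| $h$-index | $k!\,(h-1)^k\,n$ | $(4h)^k\,n$ |
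| maximum degree | $k!\,(\Delta-1)^k\,n$ | $(4\Delta)^k\,n$ |
| maximum degree, unweighted | $k!\,(\Delta-1)^{(k+d)/2}\,n$ | $(16(\Delta-1))^{q}\,n$ |
| maximum modular degree | $(\Delta_{\rm md}(k^2+2))^k\,n^{O(1)}$, unweighted | $k^2(12k\Delta_{\rm md})^k\,n+m$, weighted |
| modular-width or splitwidth $\ell$ | $\ell^{p+1}k^{O(1)}\,n+m$ | $\ell^{p}\,n+m$ |
| given tree decomposition of width $r$ | $(r^{p+1}+k^2)\,n$ | $(r^{p+1}+k^2)\,n$ |

*Table 1. Running times up to constant factors. Here $q=\lfloor (k+d)/2\rfloor$. We have $p=k$ with weights and $p=q$ without.*

## 2 Preliminaries

**Graph Notation.** The graph $G=(V,E)$ has $n$ vertices and $m$ edges and is given by adjacency lists. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods. The *components* of $W\subseteq V$ are the vertex sets of the components of $G[W]$.

The *$h$-index* is the largest $i$ such that at least $i$ vertices have degree at least $i$. If it is at most $h$, then at most $h$ vertices have degree above $h$, and so $m=O(hn)$.

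**Vertex Cover Local Search.** Fix a vertex cover $S$ and weights $\omega\colon V\to\mathbb N$. Arithmetic on weights takes constant time. A *swap* is a set $W\subseteq V$, and it is a *$k$-swap* if $|W|\le k$. It is *valid* if the symmetric difference $S\oplus W$ is a vertex cover. Its *improvement* is $\delta(W)=\omega(W\cap S)-\omega(W\setminus S)$.

> **Gap LS Weighted Vertex Cover (GLS WVC)**
> **Input:** $G$, $\omega$, $S$, and integers $k\ge1$ and $d\ge 0$.
> **Question:** Does some valid $k$-swap $W$ satisfy $\delta(W)\ge d$?

The unweighted problem GLS VC is the case $\omega\equiv1$ and $1\le d\le k$.

## 3 Basic Observations

A swap can only uncover edges at vertices that leave the cover. Hence $W$ is valid if and only if

$$N(v)\cap W=N(v)\setminus S\qquad\text{for all } v\in W\cap S. \tag{1}$$

A *piece* is a connected valid swap with positive improvement. Every piece contains a vertex of $S$.

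**Lemma 3.1.**
*(a) A swap is valid if and only if all its components are valid.*
*(b) If $B$ and $C$ are pieces and $C$ meets $N[B]$, then $C$ meets $S\cap N[B]$.*

*Proof.* (a) Condition (1) at $v$ depends only on the component of $v$.

(b) Let $u\in C\cap N[B]$ and suppose $u\notin S$. All neighbors of $u$ lie in $S$, so (1) gives $u\in B$. As $C$ is connected and meets $S$, it contains a neighbor of $u$. This neighbor lies in $S\cap N[B]$. ∎

From now on, $U\subseteq V$ is a set of vertices of degree at most $\Delta$, where $\Delta\ge2$. It holds the vertices that we are allowed to swap.

**Lemma 3.2.** *Let $v\in S\cap U$. Each piece $C\subseteq U$ containing $v$ is encoded by a word of length $|C|-1$ over $\{0,\dots,\Delta-1\}$ with exactly $|C\cap S|-1$ nonzero letters. Given $v$ and a word of length $t$, in $O((t+1)\Delta)$ time we can decode it to such a piece or reject it. Appending zeros to the word of a piece does not change the result.*

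*Proof.* We grow a set $X\subseteq C$ and keep a queue, both initially empty. To *take* a vertex $u\in S$ means to add $u$ to $X$, and to add every vertex of $N(u)\setminus (S\cup X)$ to both $X$ and the queue. By (1), taking a vertex of $C\cap S$ keeps $X$ inside $C$.

First take $v$. While the queue is nonempty, consider its first vertex $y$. It has a neighbor in $X$, so $N(y)\setminus X$ has at most $\Delta-1$ vertices, all in $S$.

- If one of them belongs to $C$, write down its position in $N(y)\setminus X$ and take it.
- Otherwise, write $0$ and remove $y$ from the queue.

At the end, no edge joins $X$ to $C\setminus X$, so $X=C$. Each vertex of $C\cap S$ other than $v$ has produced one nonzero letter, and each vertex of $C\setminus S$ has produced one zero.

To decode, run the same procedure with the choices dictated by the word, until the queue is empty. Reject if $X$ leaves $U$, or if a letter is missing or too large. Otherwise $|X|\le t+1$, and we test (1) and $\delta(X)>0$. Each step and the test at each vertex take $O(\Delta)$ time. ∎

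## 4 Degree-Related Parameterizations

### 4.1 Weighted Gap Local Search and Maximum Degree

Give each vertex a *cost* $c(v)\in\mathbb N$ that is positive on $S$, and let $c(W)=\sum_{v\in W}c(v)$. For Theorem 1.1 all costs are $1$, so the reader may read "size" for "cost". A swap is *optimal for $(U,k)$* if it maximizes $\delta$ among the valid swaps $W\subseteq U$ with $c(W)\le k$.

For $1\le j\le k$, let $B_j$ be a piece of largest improvement among the pieces in $U$ of cost exactly $j$. Let $B_j=\emptyset$ if there is none. Set

$$R_s=S\cap U\cap\bigl(N[B_1]\cup\dots\cup N[B_s]\bigr).$$

**Proposition 4.1.** *If $\emptyset$ is not optimal for $(U,k)$, then some optimal swap has a component $C$ that is a piece and meets $R_{c(C)}$.*

*Proof.* Take an optimal swap and delete its components of nonpositive improvement. By Lemma 3.1(a), what remains is a nonempty optimal swap $W$ whose components are pieces. Let $A$ be a cheapest component and let $j=c(A)$.

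Suppose some component $C$ of $W$ meets $N[B_j]$. Then it meets $R_j$ by Lemma 3.1(b), and $R_j\subseteq R_{c(C)}$ because $c(C)\ge j$.

Otherwise, $(W\setminus A)\cup B_j$ has $B_j$ as a component and is valid by Lemma 3.1(a). It has the same cost as $W$ and no smaller improvement, so it is optimal. Its component $B_j$ meets $R_j$. ∎

**Branching Rule 4.2.** *For each $s\in\{1,\dots,k\}$, each $v\in R_s$, and each piece $C\subseteq U$ of cost $s$ containing $v$, solve $(U\setminus N[C],\,k-s)$ recursively and add $C$ to the answer. Return the best swap obtained, or $\emptyset$ if there is no branch.*

The rule is correct by induction on $k$. Every branch yields a swap of cost at most $k$, which is valid by Lemma 3.1(a). If $\emptyset$ is optimal, there is no branch. Otherwise, take an optimal swap $W$ with a component $C$ as in Proposition 4.1. The rule branches on $C$, and $W\setminus C$ is feasible for the recursive call. So this branch yields an optimal swap.

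**Theorem 4.3.** *If all costs are positive, an optimal swap for $(U,k)$ can be computed in $O((4\Delta)^k\,n)$ time.*

*Proof.* Put $D=\Delta$. The analysis uses only $D\ge2$ and two facts.

- **(F1)** For $v\in S\cap U$, the pieces in $U$ of cost $s$ containing $v$ can be listed in $O(sD^s)$ time. The list has at most $D^{s-1}$ entries, counting repetitions.
- **(F2)** Every piece $C$ of cost $s$ satisfies $(\Delta+1)|C|\le\frac32 sD$.

Both hold because $|C|\le s$. For (F1), decode all words of length $s-1$ by Lemma 3.2. For (F2), use $\Delta+1\le\frac32\Delta$.

By (F1), one call finds all $B_j$ and lists its branches in $O((k+1)D^kn)$ time. The $O(n)$ time for setting up a recursive call is charged to that call. By (F2), we have $|N[B_j]|\le\frac32 jD$ and thus $|R_s|\le\frac32\binom{s+1}2D$. Hence, for some constant $a$, the running time satisfies

$$T(k)\le a(k+1)D^kn+\frac32\sum_{s=1}^k\binom{s+1}{2}D^s\,T(k-s).$$

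Now $k+1\le4^k$, and

$$\frac32\sum_{s\ge1}\binom{s+1}{2}4^{-s}=\frac32\cdot\frac{1/4}{(3/4)^3}=\frac89 .$$

So $T(k)\le 9a(4D)^kn$ follows by induction on $k\ge0$. ∎

With unit costs and $U=V$, this solves GLS WVC in $O((4\Delta)^kn)$ time on graphs of maximum degree at most $\Delta$.

### 4.2 Weighted Gap Local Search and $h$-Index

*Proof of Theorem 1.1.* Let $H$ be the set of vertices of degree above $h$, so $|H|\le h$. For each $Z\subseteq H$ such that $|Z|\le k$ and $Z\cap S$ is independent, set

$$Z'=Z\cup\bigl(N(Z\cap S)\setminus S\bigr).$$

By (1), $S\oplus Z'$ is a vertex cover. If $|Z'|\le k$, apply Theorem 4.3 to this cover with unit costs, $U=V\setminus H$, $\Delta=h$, and budget $k-|Z'|$. Performing the resulting swap gives a vertex cover that differs from $S$ in at most $k$ vertices. We keep the lightest of these covers and return its symmetric difference with $S$.

To see that this is optimal, let $W$ be any valid $k$-swap and consider $Z=W\cap H$. By (1), $Z\cap S$ is independent and $Z'\subseteq W$. The set $W\setminus Z'$ avoids $H$, has at most $k-|Z'|$ vertices, and turns $S\oplus Z'$ into $S\oplus W$. So the cover found for $Z$ is no heavier than $S\oplus W$.

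There are at most $h^j$ sets $Z$ of size $j$. Testing such a set and computing $Z'$ takes $O((j+1)n)$ time. The total time is therefore

$$O\Bigl(\sum_{j=0}^k h^j(j+1)(4h)^{k-j}\,n\Bigr)=O((4h)^k\,n).\qquad∎$$

### 4.3 Unweighted Gap Local Search and Maximum Degree

Let $\omega\equiv1$ and $q=\lfloor(k+d)/2\rfloor$. The smaller exponent comes from changing the costs.

**Lemma 4.4.** *Let $W$ be inclusion-minimal among the valid swaps of improvement at least $d$. Then $\delta(W)=d$. Moreover, $|W|\le k$ if and only if $|W\cap S|\le q$.*

*Proof.* Removing a vertex of $S$ from a valid swap keeps it valid and lowers its improvement by one. Thus $\delta(W)=d$, which means $|W|=2|W\cap S|-d$. ∎

**Theorem 4.5.** *If $G$ has maximum degree at most $\Delta\ge2$, then GLS VC can be solved in $O((16(\Delta-1))^q\,n)$ time.*

*Proof.* Let the cost be $1$ on $S$ and $0$ elsewhere. By Lemma 4.4, it suffices to compute an optimal swap for $(V,q)$ and compare its improvement with $d$. We use Branching Rule 4.2 and verify (F1) and (F2) for $D=4(\Delta-1)$.

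A piece of cost $s$ has positive improvement, so it has at most $2s-1$ vertices. This gives (F2), since $\Delta+1\le3(\Delta-1)$. For (F1), it suffices to decode the words of length $2s-2$ with exactly $s-1$ nonzero letters. Their number is $\binom{2s-2}{s-1}(\Delta-1)^{s-1}\le D^{s-1}$. The analysis of Theorem 4.3 now gives $O((4D)^qn)$ time. ∎

Since $q\le k$ and $16^k=O(k!)$, this implies the bound in [6].

## 5 Using Modular and Split Decompositions

In this section and the next, $p=k$ for GLS WVC and $p=q$ for GLS VC. In both cases $k\le2p$. For $\ell\ge2$ we have

$$k^2\sum_{j\le p}\binom{\ell+1}{j}\le 4p^2\sum_{j\le p}\frac{3^j}{j!}\Bigl(\frac\ell2\Bigr)^j\le4p^2e^3\Bigl(\frac\ell2\Bigr)^p=O(\ell^p). \tag{2}$$

### 5.1 Modular-Width and Splitwidth

Both kinds of decomposition can be described by a rooted tree with $O(n)$ nodes whose leaves are the vertices of $G$. For a node $x$, let $V_x$ be the set of leaves below it. Each node has a *border* $\partial_x\subseteq V_x$, where a leaf is its own border. Each inner node $x$ has a graph $Q_x$ on its children and a set $P_x$ of children with the following properties.

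- The border of $x$ is $\partial_x=\bigcup_{y\in P_x}\partial_y$.
- For distinct children $y$ and $z$, vertices $u\in V_y$ and $w\in V_z$ are adjacent exactly when $u\in\partial_y$, $w\in\partial_z$ and $yz\in E(Q_x)$.

In a modular decomposition, $P_x$ contains all children and $Q_x$ is the quotient graph. In a rooted split decomposition, $P_x$ is the neighborhood of the marker vertex that points to the parent. Minimum-width decompositions of both kinds can be computed in $O(n+m)$ time [3, 7], and no node has more children than the width.

For $0\le t\le k$, let $F_x^+(t)$ be the largest improvement of a valid $t$-swap $W$ in $G[V_x]$. Define $F^0_x(t)$ in the same way under the restriction $W\cap\partial_x\cap S=\emptyset$, and $F^-_x(t)$ under the restriction $W\cap\partial_x=\partial_x\setminus S$. An empty maximum is $-\infty$. At leaves these values are immediate.

**Lemma 5.1.** *For an inner node $x$, $F^+_x(t)$ is the maximum of $\sum_yF_y^{\sigma(y)}(t_y)$ over all independent sets $Y$ of $Q_x$ and all budgets $t_y\ge0$ with $\sum_yt_y\le t$. Here $\sigma$ is $+$ on $Y$, is $-$ on $N(Y)$, and is $0$ elsewhere. For $F^0_x$ and $F^-_x$, additionally require $Y\cap P_x=\emptyset$. For $F_x^-$, also set $\sigma$ to $-$ on $P_x$.*

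*Proof.* For $W\subseteq V_x$, let $Y_W$ be the set of children $y$ with $W\cap S\cap\partial_y\neq\emptyset$. By (1), $W$ is valid in $G[V_x]$ exactly when each $W\cap V_y$ is valid in $G[V_y]$ and $W\cap\partial_z=\partial_z\setminus S$ for each neighbor $z$ of a member of $Y_W$.

So if $W$ is valid, then $Y_W$ is independent and $W$ is accounted for by $Y=Y_W$. Conversely, the union $W$ of the swaps chosen for a set $Y$ has $Y_W\subseteq Y$ and is therefore valid. The additional requirements are exactly the restrictions on $W\cap\partial_x$. ∎

**Theorem 5.2.** *If the modular-width or the splitwidth of $G$ is at most $\ell\ge2$, then GLS WVC and GLS VC can be solved in $O(\ell^p\,n+m)$ time.*

*Proof.* Evaluate Lemma 5.1 bottom-up, using only sets $Y$ with $|Y|\le p$. Every finite value computed is attained by a swap of the required kind. As $|Y_W|\le|W\cap S|$, all swaps with at most $p$ vertices in $S$ are still accounted for. For GLS VC, this suffices by Lemma 4.4.

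For a fixed $Y$, finding $\sigma$ and distributing the budget child by child takes $O(k^2)$ time per child. There are $O(n)$ children in total, so (2) gives the bound. ∎

### 5.2 Maximum Modular Degree

The parameter $\Delta_{\rm md}$ is the minimum, over all modular decompositions, of the largest degree in a quotient graph. It is zero only for edgeless graphs, so we assume $\Delta_{\rm md}\ge1$.

**Theorem 5.3.** *GLS WVC can be solved in $O(k^2(12k\Delta_{\rm md})^k\,n+m)$ time.*

*Proof.* The decomposition computed in [7] has quotient graphs that are prime, complete or edgeless. Replace the nodes of the last two kinds by binary trees.

As observed in [6], all quotient graphs now have maximum degree at most $\Delta_{\rm md}$. Indeed, a prime quotient graph is isomorphic to an induced subgraph $G[X]$. In any modular decomposition, take the lowest node $x$ with $X\subseteq V_x$. Each child of $x$ meets $X$ in a proper module of $G[X]$, hence in at most one vertex. So $G[X]$ is isomorphic to an induced subgraph of $Q_x$.

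Since $\partial_y=V_y$ for all $y$, Lemma 5.1 says that $F_x^+(t)$ is the maximum of

$$\sum_{y\in Y}F^+_y(t_y)-\sum_{z\in N(Y)}\omega(V_z\setminus S)\quad\text{subject to}\quad\sum_{y\in Y}t_y+\sum_{z\in N(Y)}|V_z\setminus S|\le t,$$

with $Y$ independent. We may require $t_y\ge1$, because a child with budget $0$ can be dropped from $Y$.

This is itself a swap problem, in the following graph.

- For each child $y$, create a clique of cover vertices $y_1,\dots,y_k$, where $y_i$ has cost $i$ and weight $F^+_y(i)$.
- If $V_y\not\subseteq S$, also create a non-cover vertex $y_0$ of cost $|V_y\setminus S|$ and weight $\omega(V_y\setminus S)$.
- For $yz\in E(Q_x)$, join $y_i$ to $z_j$ whenever $i+j\ge1$.

By (1), a valid swap consists of vertices $y_{t_y}$ for an independent set $Y$, the existing vertices $z_0$ with $z\in N(Y)$, and possibly further non-cover vertices, which never help. So an optimal swap for budget $t$ has improvement $F_x^+(t)$.

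All costs are positive, and all degrees are at most $k-1+(k+1)\Delta_{\rm md}\le3k\Delta_{\rm md}$. These graphs have $O(kn)$ vertices in total. Apply Theorem 4.3 bottom-up, for each node $x$ and each $t\le k$. ∎

Since $k^2\,12^k=O(k^k)$, this implies the bound in [6].

## 6 Parameterization by Treewidth

We use nice tree decompositions [2] with bags $\beta(x)$, in which the root and the leaves have empty bags.

**Theorem 6.1.** *Given a nice tree decomposition of width $r\ge1$ with $O(rn)$ nodes, GLS WVC and GLS VC can be solved in $O((r^{p+1}+k^2)\,n)$ time.*

*Proof.* Let $\Phi_x$ be the set of vertices forgotten in the subtree of $x$. For $X\subseteq\beta(x)$, let $F_x(X,t)$ be the largest $\delta(W)$ over all $t$-swaps $W\subseteq\Phi_x$ such that $S\oplus(W\cup X)$ covers every edge meeting $\Phi_x$. This value is $0$ at leaves, and the answer is read from $F_x(\emptyset,k)$ at the root. With $y$ and $z$ denoting children, the recurrences are as follows.

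- If $x$ introduces $v$, then $F_x(X,t)=F_y(X\setminus\{v\},t)$.
- If $x$ is a join node, then $F_x(X,t)=\max_{i}\,\bigl(F_y(X,i)+F_z(X,t-i)\bigr)$.
- If $x$ forgets $v$, take the larger of $F_y(X,t)$ and $F_y(X\cup\{v\},t-1)+\delta(\{v\})$. An option is allowed only if its budget is nonnegative and it covers the edges between $v$ and $\beta(x)$.

We store only the sets $X=A\cup\bigl((N(A\cap S)\cap\beta(x))\setminus S\bigr)$ with $A\subseteq\beta(x)$, $|A|\le p$ and $|X|\le k$. We skip $A$ if a vertex of $A\cap S$ has more than $k$ neighbors outside $S$. Missing entries count as $-\infty$.

It suffices to show that, for an inclusion-minimal solution $W$, every set $X=W\cap\beta(x)$ is stored. Put $Z=N(X\cap S)\setminus S$, so that $Z\subseteq W$. Then $X$ arises from $A=X\setminus Z$, and $|A|\le k$. In the unweighted case, the valid swap $(X\cap S)\cup Z\subseteq W$ has improvement at most $d$, by minimality and Lemma 4.4. Hence

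$$|A|\le d+|Z|+|X\setminus(S\cup Z)|\le d+|W\setminus S|\le d+\tfrac{k-d}2,$$

and so $|A|\le q$.

Each node stores at most $M=\sum_{j\le p}\binom{r+1}j$ sets. Generating them, matching them with the children's sets by radix sort, and filling the table takes $O(Mk^2)$ time. The edge tests at the $n$ forget nodes take $O(Mrn+m)$ time in total, and $m\le rn$. The overall time is $O(Mk^2rn)$. For $r\ge2$, apply (2). For $r=1$, use $M\le4$. ∎

## 7 Conclusion

Fixing one component per branching step gives a short proof of the $h$-index theorem and replaces the factor $k!$ by a single-exponential one. The branching-based results of [6] then differ only in the choice of vertex costs and of the graph to which the rule is applied.

We have not revisited the lower bounds of [6]. We also leave open their question of whether the exponent of $h$ can be lowered to $k/2$ in the unweighted case with $d=1$. Our argument does not give this, because guessing a high-degree vertex outside $S$ costs a factor of $h$ but uses none of the budget $q$.
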